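\documentclass[10pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Dt}{\partial_t}
\newcommand{\Dx}{\Delta_x}
\newcommand{\Nx}{\nabla_x}
\newcommand{\eb}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\Large Optimal dimension estimates for the attractors of the reaction-diffusion problem with an arbitrary convex obstacle}
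\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system $\Dt u-\Dx u+\partial I_\K(u)\ni\lambda u$ in a smooth bounded domain $\Omega\subset\R^N$. For every compact convex $\K\subset\R^n$ containing zero, it has an exponential attractor of fractal dimension at most $nd$, where $d$ is the Lyapunov dimension of the scalar operator $\Dx+\lambda$. Our main result is a matching lower bound. For every $\Omega$ and all large $\lambda$ and $n$, there is a convex body $\K$ whose global attractor has topological dimension at least $(n-c)d$, with $c$ depending only on $\Omega$. This determines, for each domain, the best constant in the estimate $\dim\A\le Cn|\Omega|\lambda^{N/2}$. Although the system is a gradient flow, this constant is $(1+2/N)^{N/2}$ times larger than the one suggested by the instability indices of the equilibria.
\end{abstract}

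\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded connected open set with smooth boundary, and let $\K\subset\R^n$ be a compact convex set with $0\in\K$. We are interested in the size of the attractors of the system
\begin{equation}\label{eq}
\begin{cases}
\Dt u-\Dx u+\partial I_\K(u)-\lambda u\ni0,\\
u\big|_{t=0}=u_0,\quad u\big|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $\partial I_\K(u)$ is the outer normal cone to $\K$ at $u$. Such systems describe phase transitions with an $n$-component order parameter confined to $\K$. We write $\mu_1<\mu_2\le\cdots$ for the eigenvalues of the scalar Dirichlet Laplacian. We assume throughout that $\lambda>\mu_1$, since otherwise \eqref{eq} is the gradient flow of a convex functional.

The solution semigroup of \eqref{eq} is not differentiable, so the usual volume estimates do not apply. Segatti and Zelik \cite{SZ} constructed an exponential attractor when $\partial\K$ is of class $C^{2,1}$ or $\K$ is a simplex, by means of an $L^1$-estimate for differences of Lagrange multipliers. They expected the result to hold for every $\K$. An estimate of the same type led Pra\v z\'ak, Priyasad and Zelina \cite{PPZ} to explicit dimension bounds for scalar equations with a maximal monotone graph. Very recently, Kasyanov \cite{Ka} found a covering argument which needs only the energy inequality for differences of solutions. Applied to \eqref{eq}, his Theorem 1.1 gives $\dim_f\A\le1+C_Nn|\Omega|\lambda^{N/2}$ for the global attractor $\A$ and every $\K$. This is the right order in $\lambda$, but the argument does not identify the constant.

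There are two natural candidates for the sharp bound. The first is $n\mathfrak m$, where $\mathfrak m:=\#\{j:\mu_j\le\lambda\}$. The energy of \eqref{eq} is uniformly convex along a fixed subspace of codimension $n\mathfrak m$. Hence its Morse index plus nullity is at most $n\mathfrak m$ at every equilibrium, and for a smooth gradient system with hyperbolic equilibria the largest index equals the Hausdorff dimension of the attractor. The second candidate is $nd$, where
\begin{equation}\label{0.d}
d=d(\Omega,\lambda):=J+\frac{\sum_{j\le J}(\lambda-\mu_j)}{\mu_{J+1}-\lambda},\qquad
J:=\max\Big\{i:\ \sum_{j\le i}(\lambda-\mu_j)\ge0\Big\},
\end{equation}
is the Lyapunov dimension of $\Dx+\lambda$. This is the bound given by volume contraction when $\partial I_\K$ is replaced by a regular monotone function, see \cite{Te,CI}. The Li--Yau inequality \cite{LY} and the Weyl law give
\begin{equation}\label{0.weyl}
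d\le c_N|\Omega|\lambda^{N/2},\qquad \lim_{\lambda\to\infty}\frac{d}{|\Omega|\lambda^{N/2}}=c_N:=\Big(1+\frac2N\Big)^{N/2}\frac{v_N}{(2\pi)^N},
\end{equation}
where $v_N$ is the volume of the unit ball. In particular, $d/\mathfrak m\to(1+2/N)^{N/2}$.

The aim of this paper is to show that the second candidate is the right one. For every $\K$ we construct an exponential attractor $\M$ with $\dim_f\M\le nd$. Our main result (Theorem \ref{Th.main}) states that, for $\lambda\ge\lambda_0(\Omega)$ and $n\ge c+2$, some convex body $\K\subset\R^n$ satisfies
\begin{equation}\label{0.main}
(n-c)\,d\le\dim_t\A\le\dim_H\A\le\dim_f\A\le\dim_f\M\le n\,d .
\end{equation}
Here $\dim_t$, $\dim_H$ and $\dim_f$ are the topological (covering), Hausdorff and fractal dimensions. The number $c$ depends only on $\Omega$, and $c=N+2$ for a ball. Thus $d(\Omega,\lambda)$ is exactly the supremum of the dimension per component. We do not determine the supremum for a fixed $n$, see Remark \ref{Rem.open}.

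Lower bounds for attractors are usually obtained from the instability index of an equilibrium (see the survey \cite{Ze}), and this cannot give \eqref{0.main}. The closest earlier result known to us is due to Turaev and Zelik \cite{TZ}. They used homoclinic bifurcations to reach the order of the Lyapunov dimension for a class of abstract damped wave equations. A gradient flow has no homoclinic or periodic orbits, so we use periodicity in the \emph{scale} instead. The curvature of our set $\K$ oscillates periodically in the logarithm of the distance to one boundary point. A trajectory which leaves this point at a slow exponential rate then feels a time-periodic potential. We choose this potential so that the strong expansion of the first modes is shared with the modes which are otherwise stable.

Several known ideas enter the choice of the potential. Time-periodic permutations of Fourier modes were used in the counterexamples of Eden, Kalantarov and Zelik \cite{EKZ}. The principle that Lyapunov exponents can be averaged in the absence of a dominated splitting goes back to Millionshchikov and Ma\~n\'e, see Bochi and Viana \cite{BV}. Conical intersections of eigenvalues are a standard tool in quantum control \cite{BCMS}, and the codimension argument for multiple eigenvalues follows von Neumann and Wigner, see Teytel \cite{Ty}.

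The paper is organized as follows. Section \ref{s1} collects the basic estimates for \eqref{eq}, and Section \ref{s2} contains the upper bound. In Section \ref{s3} we prove the lower bound conditionally on Assumption $\mathscr F$, which concerns the Floquet multipliers of a linear equation. This assumption is verified in Section \ref{s4}. The two bounds are combined in Section \ref{s5}.

\section{Well-posedness and regularity}\label{s1}

We use the same symbols $L^q$, $H^1_0$, etc.\ for spaces of scalar and of vector functions on $\Omega$. The norm and the scalar product of $L^2$ are $\|\cdot\|$ and $(\cdot,\cdot)$. All equations carry homogeneous Dirichlet conditions, and eigenvalues are counted with algebraic multiplicity. The phase space is
$$
\Phi:=\{u\in L^\infty:\ u(x)\in\K\ \text{a.e.}\}.
$$
The following facts are proved in \cite[Sections 2 and 3]{SZ} for arbitrary $\K$.

\begin{prop}\label{Prop.wp}
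For every $u_0\in\Phi$, problem \eqref{eq} has a unique solution $u(t)=S(t)u_0\in\Phi$ in the class $C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);H^1_0)$. It satisfies
\begin{equation}\label{1.h}
\Dt u-\Dx u+h_u=\lambda u,\qquad h_u\in\partial I_\K(u)\ \text{a.e.},\qquad |h_u|\le C,
\end{equation}
and $\|\Dt u(t)\|+\|u(t)\|_{H^2}+\|u(t)\|_{C^1(\bar\Omega)}\le C_{t_0}$ for $t\ge t_0>0$. The constants are independent of $u_0$. The difference $w$ of two solutions satisfies
\begin{equation}\label{1.gr}
\frac12\frac d{dt}\|w\|^2+\|\Nx w\|^2\le\lambda\|w\|^2 .
\end{equation}
The semigroup $S(t)$ has a compact global attractor $\A=\bigcap_{t\ge0}S(t)\Phi$ in $\Phi$.
\end{prop}

Since $\partial I_\K$ is monotone pointwise, Kato's inequality gives $(\Dt-\Dx)|w|\le\lambda|w|$ for such a difference. Consequently,
\begin{equation}\label{1.sm}
\|S(t)u_0-S(t)v_0\|_{L^\infty}\le Ct^{-N/4}e^{\lambda t}\|u_0-v_0\|.
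\end{equation}
We also need a linear estimate. Let $Q:=(0,T)\times\Omega$, and let a bounded function $w$ satisfy $|\Dt w-\Dx w|\le C_1|w|+|F|$ in $Q$. The Duhamel formula and the Gronwall lemma give
\begin{equation}\label{1.heat}
\|w\|_{L^\infty(Q)}\le C\big(\|w(0)\|_{L^\infty}+\|F\|_{L^{N+2}(Q)}\big),\qquad C=C(N,T,C_1).
\end{equation}

\section{Global and exponential attractors}\label{s2}

\begin{defin}
An \emph{exponential attractor} is a compact set $\M\subset\Phi$ of finite fractal dimension in $L^\infty$ such that, for some $C,\beta>0$ and all $t\ge0$,
$$
S(t)\M\subset\M,\qquad \sup_{u_0\in\Phi}\dist_{L^\infty}(S(t)u_0,\M)\le Ce^{-\beta t}.
$$
\end{defin}

\begin{theorem}\label{Th.up}
For every compact convex $\K\subset\R^n$ containing zero, $S(t)$ has an exponential attractor $\M\supset\A$ with $\dim_f\M\le nd$.
\end{theorem}

Set $\gamma:=\mu_{J+1}-\lambda>0$. By \eqref{0.d}, we have $d>1$ and
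\begin{equation}\label{2.tr}
\sum_{j\ge1}(\lambda+\gamma-\mu_j)_+=\gamma d .
\end{equation}
The theorem will follow from a covering estimate. In its proof, volumes are replaced by the mutual information of a Gaussian channel. The formula for the derivative of this quantity is a variant of the identity of Guo, Shamai and Verd\'u \cite{GSV}; compare also \cite{AL}.

\begin{lemma}\label{Lem.cov}
For every $t\ge0$, the set $S(t)\Phi$ can be covered by at most $e^{\gamma ndt+3}$ balls of $L^2$ of radius $r(t):=C\sqrt{1+t}\,e^{-\gamma t}$. The constant $C$ depends on $\K$ only through an upper bound for its diameter.
\end{lemma}

\begin{proof}
Let $Z$ be a centered Gaussian process on $L^2$ with $\E Z(v)Z(w)=(v,w)$. For $v_1,\dots,v_m\in L^2$, put
$$
I:=\log m-\frac1m\sum_{i}\E\log\sum_je^{A_{ij}},\qquad A_{ij}:=Z(v_j-v_i)-\tfrac12\|v_j-v_i\|^2 .
$$
We have
\begin{equation}\label{2.I}
\log m-2m\max_{i\ne j}e^{-\|v_i-v_j\|^2/8}\le I\le\tfrac12\max_{i,j}\|v_i-v_j\|^2 .
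\end{equation}
The upper bound is Jensen's inequality. The lower bound follows from $\log(1+\sum a_j)\le2\sum\sqrt{a_j}$ and $\E e^{A_{ij}/2}=e^{-\|v_i-v_j\|^2/8}$.

Now take $m$ solutions $u_i$ of \eqref{eq}, and set $v_i(t):=e^{\gamma t}u_i(t)/D_0$, where $D_0:=1+\operatorname{diam}_{L^2}\Phi$. Fix $t>0$. Let $\iota$ be a uniformly distributed index independent of $Z$, and let $Y:=(v_\iota,\cdot)+Z$. By the Bayes formula, the conditional law of $\iota$ given $Y$ is $\pi_j=e^{A_{\iota j}}/\sum_le^{A_{\iota l}}$. The function $\log\sum_je^{A_j}$ has bounded first and second derivatives, so we may differentiate under the expectation:
$$
\frac{dI}{dt}=\E\sum_j\pi_j\big[(v_j-v_\iota,\dot v_j-\dot v_\iota)-Z(\dot v_j-\dot v_\iota)\big]\qquad\text{for a.e. }t.
$$
For fixed $\iota$, Gaussian integration by parts gives $\E\,\pi_jZ(w)=\E\,\pi_j(v_j-\sum_l\pi_lv_l,w)$. Take indices $\iota',\iota''$ such that $\iota,\iota',\iota''$ are independent and identically distributed given $Y$. These three indices are exchangeable, so
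$$
\frac{dI}{dt}=\E(v_{\iota'}-v_\iota,\dot v_{\iota'}-\dot v_\iota)-\E(v_{\iota'}-v_{\iota''},\dot v_{\iota'}-\dot v_\iota)
=\tfrac12\E(v_{\iota'}-v_\iota,\dot v_{\iota'}-\dot v_\iota).
$$
For every unit vector $e\in L^2$,
$$
\tfrac12\E(v_{\iota'}-v_\iota,e)^2=\E\operatorname{Var}\big((v_\iota,e)\,|\,Y\big)\le\E\big((v_\iota,e)-Y(e)\big)^2=1 .
$$
We expand $v_{\iota'}-v_\iota$ in the eigenbasis of the vector Laplacian, where each $\mu_j$ occurs $n$ times. Then \eqref{1.gr} and \eqref{2.tr} give $dI/dt\le\gamma nd$. By \eqref{2.I}, it follows that $I(t)\le\frac12+\gamma ndt$.

Let $m:=\lceil e^{\gamma ndt+3}\rceil$. Suppose that $S(t)\Phi$ contains $m$ points at mutual distances at least $D_0e^{-\gamma t}\sqrt{8\log m}$. Then \eqref{2.I} gives $I(t)\ge\log m-2\ge\gamma ndt+1$, a contradiction. A maximal separated set therefore provides the centers of the required covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.up}]
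Let $\theta:=1-1/(nd)\in(0,1)$. The sets $S(t)\Phi$ decrease with $t$. By Lemma \ref{Lem.cov} at time $\theta l$, for each integer $l\ge1$ the set $S(l)\Phi$ contains a $2r(\theta l)$-net $E_l$ with at most $e^{\gamma(nd-1)l+3}$ points. Put
$$
\M_0:=\A\cup\bigcup_{l\ge1}\bigcup_{t\ge0}S(t)E_l .
$$
This set is positively invariant and attracts $\Phi$ exponentially in $L^2$. For each integer $L$, the set $\M_0\setminus S(L)\Phi$ lies in the union of the compact arcs $\{S(t)u_0:0\le t\le L\}$ with $u_0\in E_l$, $l<L$. Since $S(L)\Phi$ converges to $\A$, the set $\M_0$ is compact.

There are at most $Ce^{\gamma(nd-1)L}$ such arcs, and each has length at most $CL$ by Proposition \ref{Prop.wp}. Hence $\M_0$ is covered by $CLe^{\gamma ndL}$ balls of radius $r(L)$, and its fractal dimension in $L^2$ is at most $nd$. By \eqref{1.sm}, the set $\M:=S(1)\M_0$ has all the required properties in $L^\infty$.
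\end{proof}

\section{Lower bounds for the dimension of the global attractor}\label{s3}

In this section we reduce the lower bound to a statement about linear equations. Let $p,k,\ell$ be positive integers.

\medskip\noindent
{\bf Assumption $\mathscr F$:} {\it The following objects exist.

\smallskip\noindent
{\rm(F1)} A scalar function $\rho\in C^1(\bar\Omega)\cap H^2\cap H^1_0$ with $0<\rho\le1$ in $\Omega$, and a compact set $\omega\subset\{\rho=1\}$, such that
$$
-\Dx\rho+a_*=\lambda\rho,\qquad a_*:=\lambda\chi_\omega .
$$
{\rm(F2)} Positive numbers $\eb,\kappa_0,\dots,\kappa_p$ and a function $\Psi=(\psi_0,\dots,\psi_p)\in C^1(\bar\Omega)\cap H^1_0$ such that $\psi_0>0$ on $\omega$, $\psi_1$ changes sign, and
\begin{equation}\label{3.psi}
-\Dx\psi_i+\kappa_ia_*\psi_i=(\lambda-\eb)\psi_i,\qquad i=0,\dots,p .
\end{equation}
{\rm(F3)} A number $T>0$ and a smooth map $U$ from $\R^{p+1}\setminus\{0\}$ to the positive definite symmetric $k\times k$ matrices such that $U(e^{\eb T}y)=U(y)$ and the period map of the $T$-periodic equation
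\begin{equation}\label{3.fl}
\Dt z=\Dx z+(\lambda-\eb)z-a_*U(e^{\eb t}\Psi(x))z,\qquad z(t,x)\in\R^k,
\end{equation}
has at least $\ell$ eigenvalues of modulus greater than one.}

\medskip
The period map is compact from $L^2$ to $L^\infty$, so its nonzero eigenvalues are the same in both spaces.

\begin{theorem}\label{Th.cond}
Let Assumption $\mathscr F$ hold, and let $n=p+k+2$. Then there is a compact uniformly convex set $\K\subset\R^n$, with zero in its interior, such that $\dim_t\A\ge\ell+1$. Its boundary is of class $C^{1,1}$, and of class $C^\infty$ outside two points.
\end{theorem}

We set $\Lambda:=e^{\eb T}$ and write the points of $\R^n$ as $u=(s,\zeta)$, with $s\in\R$ and $\zeta=(y,z)\in\R^{p+1}\times\R^k$. The first lemma provides the obstacle.

\begin{lemma}\label{Lem.W}
There is a uniformly convex function $W\in C^{1,1}(\R^{n-1})$, smooth outside the origin, such that $W(\Lambda\zeta)=\Lambda^2W(\zeta)$ and
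\begin{equation}\label{3.W}
W(y,z)=\frac12\sum_i\kappa_iy_i^2+\frac12U(y)z\cdot z
\end{equation}
in a neighborhood of $\{y\ne0,\ z=0\}$.
\end{lemma}

\begin{proof}
By periodicity, $U$ is bounded and $U\ge2\delta_0$ for some $\delta_0>0$. Let $A(y):=(U(y)-\delta_0)^{1/2}$. For every $\delta_1>0$ there is $\phi\in C^\infty_c(\R^k)$ with $\phi(z)=|z|^2/2$ near zero and $D^2\phi\ge-\delta_1$. Indeed, take a smooth convex function with bounded gradient which equals $|z|^2/2$ near zero, and multiply it by a cut-off function at a large scale $R$. The additional terms in the Hessian are $O(1/R)$.

Put $F(y,z):=|y|^2\phi(A(y)z/|y|)$ and $F(0,z):=0$. This function is smooth outside the origin and satisfies $F(\Lambda\zeta)=\Lambda^2F(\zeta)$. Hence its Hessian is bounded and $F\in C^{1,1}$. Fix $\delta_1$ so small that $D^2_zF\ge-\delta_0/2$, and set
$$
W(y,z):=\frac12\sum_i\kappa_iy_i^2+\frac{\delta_0}2|z|^2+\eta^2F(y,z/\eta).
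$$
In the Hessian of the last term, the $yy$-block is $O(\eta^2)$, the $yz$-block is $O(\eta)$, and the $zz$-block is at least $-\delta_0/2$. So $W$ is uniformly convex for small $\eta>0$. The other properties hold by construction.
\end{proof}

Note that $W(0)=0$ and $\nabla W(0)=0$. We define
$$
\K:=\{u\in\R^n:\ G(u)\le1/2\},\qquad G(s,\zeta):=s^2/2+W(\zeta).
$$
This set has the properties stated in the theorem; the two exceptional points are $(\pm1,0)$. Equation \eqref{1.h} now reads
\begin{equation}\label{3.sys}
\Dt s-\Dx s+as=\lambda s,\qquad \Dt\zeta-\Dx\zeta+a\nabla W(\zeta)=\lambda\zeta,
\end{equation}
where $0\le a(t,x)\le C$, and $a=0$ wherever $G(u)<1/2$. By (F1), $u_*:=(\rho,0)$ is an equilibrium with multiplier $a_*$.

By \eqref{3.psi} and \eqref{3.W}, the function $\bar\zeta(t):=(e^{\eb t}\Psi,0)$ solves the second equation of \eqref{3.sys} with $a$ replaced by $a_*$. Consider the corresponding linearized equation
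\begin{equation}\label{3.lin}
\Dt w-\Dx w+a_*D^2W(\bar\zeta)w=\lambda w,
\end{equation}
and let $\mathbb M$ be the compact operator $w(0)\mapsto\Lambda^{-1}w(T)$ on $X:=L^\infty(\Omega;\R^{n-1})$. By \eqref{3.W}, it is block diagonal. Its $z$-block is the period map of \eqref{3.fl}. Its $y_1$-block is $e^{-TB}$ with $B=-\Dx+\kappa_1a_*-\lambda+\eb$. The kernel of $B$ contains the sign-changing function $\psi_1$, so the first eigenvalue of $B$ is negative. Therefore, the spectral subspace $X^+$ of $\mathbb M$ for the eigenvalues of modulus greater than one satisfies
\begin{equation}\label{3.dim}
\dim X^+\ge\ell+1 .
\end{equation}

The next lemma shows that $\mathbb M$ describes the true dynamics at small scales. Its first step uses the idea of \cite{SZ} of estimating the multipliers in $L^1$ through a scalar equation. Set $\alpha:=1/(N+2)$.

\begin{lemma}\label{Lem.lin}
Let $r\le1$ be an integer power of $\Lambda$. Let $u=(s,\zeta)$ be a solution of \eqref{eq} with $\|s(0)-\rho\|\le2r$ and $\zeta(0)=r(\bar\zeta(0)+w_0)$, where $\|w_0\|_X\le1$. Then
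\begin{gather}
\|s(T)-\rho\|^2\le\|s(0)-\rho\|^2+Cr^{2+\alpha},\label{3.s}\\
\|(\Lambda r)^{-1}\zeta(T)-\bar\zeta(0)-\mathbb Mw_0\|_X\le C\big(\|w_0\|_X^2+r^\alpha\big),\label{3.z}
\end{gather}
where $C$ is independent of $r$ and $u$.
\end{lemma}

\begin{proof}
By \eqref{1.gr}, the parabolic embedding theorem and \eqref{1.heat},
\begin{equation}\label{3.r}
\|u-u_*\|_{L^2(0,T;H^1_0)}+\|u-u_*\|_{L^{2+4/N}(Q)}+\|\zeta\|_{L^\infty(Q)}\le Cr .
\end{equation}

\emph{The multiplier.} The function $g:=G(u)$ belongs to $H^2\cap H^1_0$ for $t>0$. It solves $\Dt g-\Dx g+b=f$, where
$$
b:=a|\nabla G(u)|^2,\qquad f=\lambda s^2-|\Nx s|^2+O(|\zeta|^2+|\Nx\zeta|^2).
$$
Let $g_*$, $b_*=a_*$ and $f_*$ be the same quantities for $u_*$. By \eqref{3.r} and the assumptions on $u(0)$, both $\|f-f_*\|_{L^1(Q)}$ and $\|g(0)-g_*\|_{L^1}$ are $O(r)$.

On the set $\{g\ne g_*\}$ we have $(b-b_*)\sgn(g-g_*)=|b-b_*|$. Testing the equation for $g-g_*$ with monotone approximations of $\sgn(g-g_*)$, we see that the integral of $|b-b_*|$ over this set is $O(r)$. Almost everywhere on $\{g=g_*\}$, the functions $\Dt(g-g_*)$ and $\Dx(g-g_*)$ vanish, so $b-b_*=f-f_*$ there. Finally, $|\nabla G(u)|^2=1+O(|\zeta|^2)$ wherever $a>0$. Thus $\|a-a_*\|_{L^1(Q)}\le Cr$. Since $a$ is bounded,
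\begin{equation}\label{3.a}
\|a-a_*\|_{L^{N+2}(Q)}\le Cr^\alpha .
\end{equation}

\emph{Proof of \eqref{3.s}.} We have $(as-a_*)(s-\rho)=as(s-\rho)+a_*(1-s)$. Where $a>0$, we have $s^2=1-2W(\zeta)$, and hence
$$
s(s-\rho)=\tfrac12(s-\rho)^2+\tfrac12(s^2-\rho^2)\ge\tfrac12(s-\rho)^2-W(\zeta).
$$
On $\omega$, we have $1-s=\frac12(1-s)^2+\frac12(1-s^2)\ge\frac12(s-\rho)^2+W(\zeta)$. It follows that
$$
(as-a_*)(s-\rho)\ge a_*(s-\rho)^2-C|a-a_*|\,|u-u_*|^2 .
$$
The operator $-\Dx+a_*-\lambda$ is nonnegative, because its kernel contains the positive function $\rho$. We test the equation for $s-\rho$ with $s-\rho$ and use \eqref{3.r} and \eqref{3.a}:
$$
\|s(T)-\rho\|^2-\|s(0)-\rho\|^2\le C\|a-a_*\|_{L^{1+N/2}(Q)}\|u-u_*\|^2_{L^{2+4/N}(Q)}\le Cr^{2+\alpha}.
$$

\emph{Proof of \eqref{3.z}.} Since $r$ is a power of $\Lambda$, we have $\nabla W(\zeta)=r\nabla W(\zeta/r)$. So $w:=\zeta/r-\bar\zeta$ solves
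$$
\Dt w-\Dx w-\lambda w+a_*[\nabla W(\bar\zeta+w)-\nabla W(\bar\zeta)]=(a_*-a)\nabla W(\zeta/r).
$$
The right-hand side is $O(r^\alpha)$ in $L^{N+2}(Q)$. Hence \eqref{1.heat} gives $\|w\|_{L^\infty(Q)}\le C(\|w_0\|_X+r^\alpha)$. On $[0,T]\times\omega$, the values of $\bar\zeta$ stay in a compact set not containing zero. The bracket therefore equals $D^2W(\bar\zeta)w+O(|w|^2)$ there. We apply \eqref{1.heat} to the difference between $w$ and the solution of \eqref{3.lin} with the same initial value. Since $\bar\zeta(T)=\Lambda\bar\zeta(0)$, this gives \eqref{3.z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.cond}]
We use the Lyapunov--Perron method, with a topological fixed point theorem in place of the contraction principle.

Let $P^+$ be the spectral projector onto $X^+$, and let $P^-:=1-P^+$. Choose $\nu\in(1,\Lambda^\alpha)$ smaller than the moduli of all eigenvalues of $\mathbb M$ in $X^+$. For $\xi\in X^+$ and a sequence $(F_j)_{j<0}$ in $X$ with $\|F_j\|_X=O(\nu^j)$, the formula
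\begin{equation}\label{3.lp}
w_i'=\mathbb M^i\xi-\sum_{j=i}^{-1}\mathbb M^{i-1-j}P^+F_j+\sum_{j<i}\mathbb M^{i-1-j}P^-F_j,\qquad i\le0,
\end{equation}
gives a solution of $w'_{i+1}=\mathbb Mw'_i+F_i$ with $P^+w'_0=\xi$. It satisfies
$$
\|w_i'\|_X\le C_1\nu^i\big(\|\xi\|_X+\sup_j\nu^{-j}\|F_j\|_X\big),\qquad C_1\ge1 .
$$

Let $r_0$ be a small power of $\Lambda$, and let $r_i:=r_0\Lambda^i$. For $(v,w)\in L^2\times X$, put
$$
u^i(v,w):=\big(\rho+r_iv,\ r_i(\bar\zeta(0)+w)\big)=:(s,\zeta).
$$
If $i\le0$, $\|v\|\le1$ and $\|w\|_X\le1$, let $\hat u^i(v,w)=(\hat s,\zeta)\in\Phi$ be obtained by truncating $s$ at the levels $\pm\sqrt{1-2W(\zeta)}$. Then $\|\hat s-\rho\|\le r_i+Cr_i^2$. Define maps $\mathcal N_i$ and $\mathcal F_i$ by
$$
S(T)\hat u^i(v,w)=u^{i+1}\big(\mathcal N_i(v,w),\ \mathbb Mw+\mathcal F_i(v,w)\big).
$$
They are continuous and have relatively compact ranges, by \eqref{1.sm}, Proposition \ref{Prop.wp} and the compactness of $\mathbb M$. For small $r_0$, Lemma \ref{Lem.lin} gives
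$$
\|\mathcal N_i(v,w)\|^2\le\Lambda^{-2}(1+Cr_0^\alpha)\le1,\qquad
\|\mathcal F_i(v,w)\|_X\le C_2\big(\|w\|_X^2+r_0^\alpha\nu^i\big),
$$
with $C_2\ge1$ independent of $r_0$. We set $\delta:=1/(4C_1C_2)$ and also require $r_0^\alpha\le\delta^2$.

Let $e:L^2\times X\to X^+$ be any continuous map with $\|e\|_X\le\delta/(2C_1)$. Consider the convex set of sequences $(v_i,w_i)_{i\le0}$ with $\|v_i\|\le1$ and $\|w_i\|_X\le\delta\nu^i$, equipped with the product topology. We send such a sequence to $(v_i',w_i')_{i\le0}$, where $v_i':=\mathcal N_{i-1}(v_{i-1},w_{i-1})$ and $w_i'$ is given by \eqref{3.lp} with $\xi=e(v_0,w_0)$ and $F_j=\mathcal F_j(v_j,w_j)$. By the choice of $\delta$, this map preserves the set. The series in \eqref{3.lp} converge uniformly, so the map is continuous and has relatively compact range. By the Schauder--Tychonoff theorem, it has a fixed point.

At the fixed point, $u^{i+1}(v_{i+1},w_{i+1})=S(T)\hat u^i(v_i,w_i)\in\Phi$ for all $i<0$. Hence no truncation takes place, and the points $u^i(v_i,w_i)$ form a backward orbit of $S(T)$ in $\Phi$. They therefore belong to $\A$. We have shown that, for every such $e$, the equation
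\begin{equation}\label{3.ess}
P^+w=e(v,w)
\end{equation}
has a solution in the compact set $\A_0:=\{(v,w):u^0(v,w)\in\A\}$, which is homeomorphic to $\A$.

Suppose that $\dim_t\A_0<\dim X^+$. Then every continuous map from $\A_0$ to $X^+$ is a uniform limit of continuous maps which omit zero \cite[Theorem VI 1]{HW}. Applying this to $(v,w)\mapsto P^+w$, we find an arbitrarily small continuous $e$ on $\A_0$ for which \eqref{3.ess} has no solution. Its Tietze extension to $L^2\times X$ gives a contradiction. Thus $\dim_t\A\ge\dim X^+$, and \eqref{3.dim} completes the proof.
\end{proof}

\section{Estimates on the Floquet multipliers and verification of Assumption $\mathscr F$}\label{s4}

This section is devoted to the proof of the following result.

\begin{theorem}\label{Th.F}
There are numbers $\lambda_0$ and $p_0$, depending only on $\Omega$, with the following property. For every $\lambda\ge\lambda_0$ there is $p\le p_0$ such that Assumption $\mathscr F$ holds for every $k\ge2$, with $\ell$ the largest integer smaller than $kd$. If $\Omega$ is a ball, one can take $p_0=N$.
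\end{theorem}

\subsection{An equilibrium with a large contact set}

Let $\delta(x):=\dist(x,\partial\Omega)$. In this subsection and the next one, the constants $C$ are independent of $\lambda$.

\begin{lemma}\label{Lem.rho}
For large $\lambda$ there are $\rho$ and $\omega$ as in {\rm(F1)} such that $\omega\supset\{\delta\ge C\lambda^{-1/2}\}$ and $\omega$ is the support of the measure $\chi_\omega dx$. Moreover, for some $q=q(N)>2$,
\begin{equation}\label{4.sob}
\|\varphi\|^2_{L^q(\omega)}\le C\Big(\int_\Omega\rho^2|\Nx\varphi|^2dx+\int_\omega\varphi^2dx\Big),\qquad\varphi\in H^1_{loc}(\Omega).
\end{equation}
If $\Omega$ is a ball, then $\rho$ is radial.
\end{lemma}

\begin{proof}
Take a smooth nondecreasing function $g$ on $[0,\infty)$ with $g(0)=0$, $g'(0)>0$, $g''(0)>0$ and $g=1$ near infinity. After stretching its argument, we have $\inf(g''+g)>0$. For large $\lambda$, the function $\underline\rho:=g(\sqrt\lambda\,\delta)$ is smooth and satisfies
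$$
\Dx\underline\rho+\lambda\underline\rho=\lambda\big(g''+g+\lambda^{-1/2}g'\Dx\delta\big)\ge0 .
$$
Let $\mathcal Tf$ be the solution $v$ of the obstacle problem $-\Dx v+\partial I_{(-\infty,1]}(v)\ni\lambda f$. The map $\mathcal T$ preserves order, and $\mathcal T\underline\rho\ge\underline\rho$. So the iterates $\mathcal T^j\underline\rho$ increase to a fixed point $\rho$ with $\underline\rho\le\rho\le1$. It is radial if $\Omega$ is a ball.

By the regularity theory for the obstacle problem, $\rho\in W^{2,r}$ for all finite $r$. Since $\Dx\rho=0$ a.e.\ on $\{\rho=1\}$, the multiplier equals $\lambda$ there. Let $\omega$ be the support of the restriction of the Lebesgue measure to $\{\rho=1\}$. This gives all the assertions except \eqref{4.sob}.

For functions vanishing on $\partial\Omega$, one has $\|\Nx v\|^2_{L^\infty}\le C\|\Dx v\|_{L^\infty}\|v\|_{L^\infty}$, see \cite[Lemma A.2]{BBH}. Hence $\rho\le C_0\sqrt\lambda\,\delta$, and $\omega$ is contained in $\Omega':=\{\delta>(2C_0\sqrt\lambda)^{-1}\}$. On $\Omega'$ we have $\rho\ge g(1/(2C_0))>0$. The domains $\Omega'$ are uniformly bi-Lipschitz equivalent to $\Omega$, and $\omega$ contains a fixed ball. So \eqref{4.sob} follows from the Sobolev--Poincar\'e inequality in $\Omega'$.
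\end{proof}

\subsection{Slow modes which separate points}

The potential in \eqref{3.fl} depends on $x$ only through $\Psi(x)$. We now choose $\Psi$ so that this is no restriction on some ball. We write
$$
\Theta:=(\psi_1/\psi_0,\dots,\psi_p/\psi_0):\ \omega\to\R^p .
$$

\begin{lemma}\label{Lem.clock}
There is $p_0=p_0(\Omega)$ such that, for every large $\lambda$, the following holds with some $p\le p_0$ and all small $\eb>0$. There are $\kappa_i$ and $\Psi$ as in {\rm(F2)}, and an open ball $D\subset\omega$, such that
\begin{equation}\label{4.inj}
x\in D,\quad x'\in\omega,\quad\Theta(x)=\Theta(x')\quad\Longrightarrow\quad x=x' .
\end{equation}
If $\Omega$ is a ball, one can take $p=N$.
\end{lemma}

\begin{proof}
The operator $-\Dx+a_*-\lambda$ is nonnegative, and its kernel is spanned by $\rho$. Hence $H_\eb:=-\Dx+a_*-\lambda+\chi_\omega+\eb$ is positive definite for $\eb\ge0$. The operator
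$$
R_\eb f:=(H_\eb^{-1}\chi_\omega f)\big|_\omega
$$
is compact, self-adjoint and positive in $L^2(\omega)$. We write its eigenvalues as $(1+\sigma_i)^{-1}$, with $\sigma_0\le\sigma_1\le\cdots$. Each eigenfunction extends to a solution $\psi_i$ of \eqref{3.psi} with $\kappa_i=1-\sigma_i/\lambda$. For $\eb=0$, the eigenvalue corresponding to $\sigma_0=0$ is simple, and $\psi_0=\rho$.

\emph{Step 1: a uniform smoothing estimate.} For bounded $f$, the function $\varphi:=\rho^{-1}H_0^{-1}\chi_\omega f$ is bounded, equals $R_0f$ on $\omega$, and solves
$$
-\operatorname{div}(\rho^2\Nx\varphi)+\chi_\omega\varphi=\chi_\omega f .
$$
Lipschitz functions of $\varphi$ are admissible test functions, since their products with $\rho$ lie in $H^1_0$ by Hardy's inequality. Testing with $|\varphi|^{r-2}\varphi$, $r\ge2$, and using \eqref{4.sob}, we see that $R_0$ maps $L^r(\omega)$ to $L^{rq/2}(\omega)$. For $r>q/(q-2)$, Stampacchia's truncation argument and \eqref{4.sob} show that it maps $L^r(\omega)$ to $L^\infty(\omega)$. All these bounds are independent of $\lambda$. Hence, for some $m=m(N)$,
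\begin{equation}\label{4.ultra}
\|R_0^m\|_{L^2(\omega)\to L^\infty(\omega)}\le C .
\end{equation}
In particular, the Hilbert--Schmidt norm of $R_0^m$ is bounded. Let $P_\eb$ be the spectral projector of $R_\eb$ corresponding to $\sigma_i\le\bar\sigma$. Then $\operatorname{rank}P_0\le C(1+\bar\sigma)^{2m}$.

\emph{Step 2: approximation of a coordinate map.} Fix concentric balls $D\Subset D'\Subset D''\Subset\Omega$. For large $\lambda$ we have $D''\subset\omega$. Choose $b=(b_0,b')\in C_c^\infty(D'';\R\times\R^N)$ such that $b_0=1$ on $D$, $b_0=0$ outside $D'$, and $b'(x)=x$ on $D'$. Any map $\tilde b$ with
\begin{equation}\label{4.close}
\sup_\omega|\tilde b-b|+\sup_{D'}|\Nx(\tilde b-b)|<1/2
\end{equation}
has property \eqref{4.inj}. Indeed, its first component forces $x'\in D'$, and its remaining components are injective on $D'$.

Since $b$ is supported in the interior of $\omega$, we have $b=R_0^{m+1}(1-\Dx)^{m+1}b$. So \eqref{4.ultra} gives $|b-P_0b|\le C/\bar\sigma$ a.e.\ on $\omega$. By continuity and the choice of $\omega$, this holds everywhere on $\omega$. The same bound holds with $\Dx b$ in place of $b$. In $D''$ we have $-\Dx\psi_i=\sigma_i\psi_i$, and thus $\Dx(b-P_0b)=\Dx b-P_0\Dx b$. The interior gradient estimate now gives $|\Nx(b-P_0b)|\le C/\bar\sigma$ on $D'$. Therefore $\tilde b=P_0b$ satisfies \eqref{4.close} for all $\bar\sigma\ge\bar\sigma_0(\Omega)$.

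\emph{Step 3: passage to $\eb>0$.} Let $\lambda>\bar\sigma_0+1$, and pick $\bar\sigma\in[\bar\sigma_0,\bar\sigma_0+1]$ different from all the $\sigma_i$ at $\eb=0$. For small $\eb$, the rank $p+1$ of $P_\eb$ equals that of $P_0$, which is bounded independently of $\lambda$. Take the corresponding orthogonal eigenfunctions $\psi_0,\dots,\psi_p$. All the $\kappa_i$ are positive.

By perturbation theory and elliptic regularity, $P_\eb b\to P_0b$ and, with a suitable normalization, $\psi_0\to\rho$ in $C^1(\bar\Omega)$ as $\eb\to0$. So, for small $\eb$, we have $\psi_0>0$ on $\omega$, and $\tilde b:=P_\eb b/\psi_0$ satisfies \eqref{4.close}. Since $\tilde b$ is an affine function of $\Theta$, we obtain \eqref{4.inj}, and in particular $p\ge1$. The function $\psi_1$ changes sign because it is orthogonal to $\psi_0$ in $L^2(\omega)$.

\emph{Step 4: the ball.} Let $\Omega$ be a ball centered at zero. We keep $\psi_0$ and take $\psi_i=f(|x|)x_i/|x|$, $1\le i\le N$, the eigenfunctions of this form with the smallest $\sigma$. A fixed test function supported in $\omega$ shows that this $\sigma$ is bounded independently of $\lambda$, so $\kappa_i>0$. The function $f$ is the first eigenfunction of a radial Sturm--Liouville problem. It is therefore positive between the center and the boundary, and $f'(0)>0$. Thus $\Theta$ vanishes only at $x=0$ and is a local diffeomorphism there. Since $\omega$ is compact, \eqref{4.inj} holds for a small ball $D$ around zero.
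\end{proof}

\subsection{Multiple eigenvalues}

Let $\mathscr V_k$ be the separable Banach space of continuous maps from $\Theta(\omega)$ to the symmetric $k\times k$ matrices. Let $\mathscr C_k\subset\mathscr V_k$ be the open convex cone of positive definite maps. For $V\in\mathscr V_k$, put
$$
\hat V(x):=\chi_\omega(x)V(\Theta(x)),\qquad B_V:=-\Dx-\lambda+\eb+\hat V\quad\text{in }L^2(\Omega;\R^k),
$$
and let $\beta_1(V)\le\beta_2(V)\le\cdots$ be the eigenvalues of $B_V$.

By \eqref{4.inj}, every continuous symmetric matrix function with compact support in $D$ has the form $\hat V$. Hence, for a continuous symmetric matrix function $f$,
\begin{equation}\label{4.dual}
\int_\Omega\tr(\hat Vf)\,dx=0\ \text{ for all }V\in\mathscr V_k\quad\Longrightarrow\quad f=0\ \text{ in }D .
\end{equation}
An eigenfunction $\phi$ of $B_V$ satisfies $|\Dx\phi|\le C|\phi|$. By unique continuation \cite{Ar}, it is nonzero on an open dense subset of $\Omega$. It follows that, for orthonormal $\phi,\phi'$ in one eigenspace,
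\begin{equation}\label{4.ind}
V'\mapsto\big((\hat V'\phi,\phi)-(\hat V'\phi',\phi'),\ (\hat V'\phi,\phi')\big)\quad\text{maps $\mathscr V_k$ onto }\R^2 .
\end{equation}
Indeed, otherwise we could rotate the pair $\phi,\phi'$ so that $(\hat V'\phi,\phi')=0$ for all $V'$. By \eqref{4.dual}, $\phi\otimes\phi'+\phi'\otimes\phi=0$ in $D$. One of the two functions would then vanish at each point of $D$, which is impossible.

We call a subset of a separable Banach space \emph{thin} if it lies in a countable union of $C^1$-submanifolds of codimension two. The complement of a thin set in an open convex set is dense and path connected. To see this, let $Y$ be such a submanifold and let $V$ be a point. The map $(t,V')\mapsto V+t(V'-V)$ on $(0,\infty)\times Y$ is Fredholm of index $-1$, so its image is meagre by the Sard--Smale theorem \cite{Sm}. Hence any two points of the complement are joined, within the complement, by two segments with a generic common endpoint.

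\begin{lemma}\label{Lem.thin}
For every $k\ge1$, the set of $V\in\mathscr V_k$ for which $B_V$ has a multiple eigenvalue is thin.
\end{lemma}

\begin{proof}
For $j\ge1$ and $m\ge2$, consider the set where $\beta_j=\dots=\beta_{j+m-1}$ has multiplicity exactly $m$. Let $V_0$ belong to it, and let $\phi_1,\dots,\phi_m$ be an orthonormal basis of the eigenspace. Near $V_0$, these $m$ eigenvalues are the eigenvalues of a symmetric $m\times m$ matrix $A(V)$. This matrix depends smoothly on $V$, and $A'(V_0)V'=((\hat V'\phi_a,\phi_b))_{a,b}$, see \cite{Kato}. On our set, $A(V)$ is scalar, so $A_{11}=A_{22}$ and $A_{12}=0$. By \eqref{4.ind}, these equations define a submanifold of codimension two near $V_0$. By separability, countably many such neighborhoods suffice.
\end{proof}

The next lemma shows that each spectral gap can be closed separately. This is where we use that $k\ge2$ and that $\omega$ is large.

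\begin{lemma}\label{Lem.cross}
Let $k\ge2$ and $\lambda\ge\lambda_0(\Omega)$. For every $j\ge1$ there is $V^j\in\mathscr C_k$ such that $\beta_j(V^j)=\beta_{j+1}(V^j)$, and $\beta_i(V^j)<\beta_{i+1}(V^j)$ for all $i\ne j$.
\end{lemma}

\begin{proof}
We work with diagonal potentials $V=\diag(v_1,\dots,v_k)$, $v_i\in\mathscr C_1$. The spectrum of $B_V$ is then the union of the scalar spectra $\{\beta_a(v_i)\}_{a\ge1}$. Let $\mathscr G\subset(\mathscr C_1)^k$ be the set where all scalar spectra are simple and there is at most one coincidence $\beta_a(v_i)=\beta_{a'}(v_{i'})$ with $i<i'$.

We claim that the complement of $\mathscr G$ is thin. By Lemma \ref{Lem.thin} with $k=1$, we may restrict attention to points where the scalar spectra are simple. If $\phi_{a,i}$ are the normalized scalar eigenfunctions, the differential of $\beta_a(v_i)-\beta_{a'}(v_{i'})$ is
$$
v'\mapsto\int_\Omega\big(\hat v_i'\phi_{a,i}^2-\hat v'_{i'}\phi_{a',i'}^2\big)dx .
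$$
By \eqref{4.dual}, it depends nontrivially on both $v_i'$ and $v'_{i'}$. So two coincidences with different pairs $(i,i')$ have independent differentials. Two different coincidences with the same pair involve different eigenvalues $\beta_a(v_i)$ and $\beta_b(v_i)$. If their differentials were dependent, $\phi_{a,i}^2$ and $\phi_{b,i}^2$ would be proportional in $D$. Then $\phi_{a,i}$ and $\phi_{b,i}$ would be nonzero and proportional on an open set, and the two eigenvalues would be equal. The claim follows. Thus $\mathscr G$ is dense and connected.

It suffices to find $V\in\mathscr G$ with $\beta_j(V)=\beta_{j+1}(V)$. Suppose there is none. Then the number of eigenvalues among $\beta_1(V),\dots,\beta_j(V)$ which come from the $i$th component is locally constant, hence constant, on $\mathscr G$. Since $\mathscr G$ is invariant under permutations of the components, this number $m\ge1$ does not depend on $i$. By density,
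$$
\beta_m(v_1)\le\beta_{m+1}(v_2)\qquad\text{for all }v_1,v_2\in\mathscr C_1 .
$$
Letting $v_2\to0$, we find that the $m$th eigenvalue of $-\Dx+v\chi_\omega$ is at most $\mu_{m+1}$ for every constant $v>0$. We apply the Golden--Thompson inequality $\tr e^{-A-B}\le\tr(e^{-A}e^{-B})$ (see \cite{Si}) and the Gaussian bound for the heat kernel, with $t=1/\mu_{m+1}$:
$$
\frac me\le\tr e^{-t(-\Dx+v\chi_\omega)}\le(4\pi t)^{-N/2}\int_\Omega e^{-tv\chi_\omega}dx .
$$
Let $v\to\infty$. We have $\mu_{m+1}^{N/2}\le Cm$ and $|\Omega\setminus\omega|\le C\lambda^{-1/2}$, with $C=C(\Omega)$. Hence $1\le C\lambda^{-1/2}$, which is false for large $\lambda$.
\end{proof}

\subsection{Construction of the periodic potential}

We can now prove Theorem \ref{Th.F}. In view of Lemmas \ref{Lem.rho} and \ref{Lem.clock}, only (F3) remains. We shall build a period map $M$ whose Fredholm determinant $\det(1-\mathsf zM)$ is dominated, on the unit circle, by the term of degree $\ell$.

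\begin{proof}[Proof of Theorem \ref{Th.F}]
\emph{Step 1: notation.} Put $\Sigma_m(V):=\beta_1(V)+\dots+\beta_m(V)$. Call $V\in\mathscr C_k$ \emph{regular} if $\beta_1(V)<\dots<\beta_{\ell+1}(V)$. By Lemma \ref{Lem.thin}, the regular potentials form an open, dense and path connected subset of $\mathscr C_k$.

For $V=0$ and $\eb=0$, the eigenvalues are the numbers $\mu_j-\lambda$, each repeated $k$ times. Since $\ell<kd\le\ell+1$, definition \eqref{0.d} gives $\Sigma_\ell<0\le\Sigma_{\ell+1}$ in this case. We can therefore fix a small $\eb>0$, and then a small regular $V_*$, such that
\begin{equation}\label{4.star}
\Sigma_\ell(V_*)<0<\beta_{\ell+1}(V_*).
\end{equation}

Let $\tau(x):=\eb^{-1}\log\psi_0(x)$ on $\omega$. Multiplying $\Psi$ by a positive constant, we may assume that $-\tau_0\le\tau\le0$ for some $\tau_0>0$. We consider the equations
\begin{equation}\label{4.per}
\Dt z=\Dx z+(\lambda-\eb)z-\chi_\omega\mathbf V\big(t+\tau(x),\Theta(x)\big)z .
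\end{equation}
For $V,V'\in\mathscr C_k$, let $\Gamma(V,V')$ be the solution operator over $[0,\tau_0]$ in the case where $\mathbf V(t,\cdot)=V$ for $t<0$ and $\mathbf V(t,\cdot)=V'$ for $t\ge0$. It is continuous in $(V,V')$ in the operator norm of $L^2$. Its norm is at most $e^{\lambda\tau_0}$, and $\Gamma(V,V)=e^{-\tau_0B_V}$.

Suppose that $\mathbf V$ is periodic in $t$ and takes the values $V_1,\dots,V_q=:V_0$ on consecutive intervals of lengths $\tau_0+t_1,\dots,\tau_0+t_q$, starting at zero. Then the period map of \eqref{4.per} is the trace class operator
\begin{equation}\label{4.M}
M=e^{-t_qB_{V_q}}\Gamma(V_{q-1},V_q)\cdots e^{-t_1B_{V_1}}\Gamma(V_0,V_1).
\end{equation}

If $\beta_m(V)<\beta_{m+1}(V)$, let $\xi_m(V)\in\wedge^mL^2$ be the exterior product of the first $m$ orthonormal eigenfunctions. It is defined up to a sign. As $t\to\infty$,
\begin{equation}\label{4.proj}
e^{t\Sigma_m(V)}\wedge^me^{-tB_V}\to(\,\cdot\,,\xi_m(V))\,\xi_m(V)
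\end{equation}
in trace norm, locally uniformly with respect to such $V$. We set
$$
\langle V,V'\rangle_m:=\big(\wedge^m\Gamma(V,V')\,\xi_m(V),\ \xi_m(V')\big).
$$
The modulus of this number is continuous in $(V,V')$ and positive for $V=V'$. By subdividing a path, we can join any two regular potentials by a finite sequence of regular potentials in which consecutive terms satisfy $\langle V,V'\rangle_m\ne0$ for all $m\le\ell$. We call such a sequence a \emph{chain}.

\emph{Step 2: a change of sign at each gap.} Let $1\le j<\ell$, and let $V^j$ be given by Lemma \ref{Lem.cross}. Let $\phi,\phi'$ be an orthonormal basis of its double eigenspace. By \eqref{4.ind}, for each angle $\vartheta$ there is $Z_\vartheta\in\mathscr V_k$ whose compression to this plane has a simple lowest eigenvalue, with eigenvector $\phi\cos\vartheta+\phi'\sin\vartheta$. By first order perturbation theory, $V^j_\vartheta:=V^j+\eta Z_\vartheta$ is regular for small $\eta>0$, and its $j$th eigenfunction tends to this vector as $\eta\to0$. Consider the triple
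\begin{equation}\label{4.triple}
V^j_0,\qquad \tilde V^j(\theta_j):=(1-\theta_j)V^j_{\pi/4}+\theta_jV^j_{-\pi/4},\qquad V^j_{\pi/2},
\end{equation}
where $\theta_j\in[0,1]$. Fix the signs of $\xi_m(V^j_0)$ and $\xi_m(V^j_{\pi/2})$, and put
$$
f_{m,j}(\theta_j):=\langle V^j_0,\tilde V^j(\theta_j)\rangle_m\,\langle\tilde V^j(\theta_j),V^j_{\pi/2}\rangle_m .
$$
This product does not depend on the sign of $\xi_m(\tilde V^j(\theta_j))$.

If $m\le\ell$ and $m\ne j$, then $f_{m,j}$ is defined and continuous on $[0,1]$ for small $\eta$. Its modulus tends uniformly to $e^{-2\tau_0\Sigma_m(V^j)}$ as $\eta\to0$. If $m=j$, then $f_{j,j}(0)$ and $f_{j,j}(1)$ are defined. Up to a common sign, they tend to $e^{-2\tau_0\Sigma_j(V^j)}\cos\vartheta\sin\vartheta$ with $\vartheta=\pi/4$ and $\vartheta=-\pi/4$, respectively. We fix $\eta$ so small that
\begin{equation}\label{4.sign}
f_{j,j}(0)f_{j,j}(1)<0,\qquad f_{m,j}\ne0\ \text{ on }[0,1]\quad(m\le\ell,\ m\ne j).
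\end{equation}

\emph{Step 3: the first $\ell-1$ coefficients.} Using chains, we join $V_*$, the triples \eqref{4.triple} for $j=1,\dots,\ell-1$, and again $V_*$, into one sequence $V_0=V_*,V_1,\dots,V_q=V_*$. It depends on $\theta\in[0,1]^{\ell-1}$ only through the middle terms of the triples. In \eqref{4.M} we take $t_1=\dots=t_{q-1}=L$ and $t_q=RL$. By \eqref{4.star}, we can fix $R$ so large that, for all $\theta$,
\begin{equation}\label{4.R}
R\Sigma_\ell(V_*)+\sum_{i=1}^{q-1}\Sigma_\ell(V_i)\le-1,\qquad R\beta_{\ell+1}(V_*)>q\lambda .
\end{equation}
Let $E_m:=\exp(-\sum_{i=1}^qt_i\Sigma_m(V_i))$. By \eqref{4.proj}, as $L\to\infty$,
\begin{equation}\label{4.lim}
E_m^{-1}\tr\wedge^mM\to\prod_{i=1}^q\langle V_{i-1},V_i\rangle_m=C_m\prod_{j=1}^{\ell-1}f_{m,j}(\theta_j).
\end{equation}
Here $C_m\ne0$ is the contribution of the chains, which does not depend on $\theta$. For $m=\ell$, the convergence is uniform on the whole cube. For $m<\ell$, it is uniform on the two faces $\{\theta_m=0\}$ and $\{\theta_m=1\}$.

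Let $L$ be large and $1\le m<\ell$. The function $\theta\mapsto\tr\wedge^mM$ is continuous on the cube. By \eqref{4.sign} and \eqref{4.lim}, it is positive on one of these two faces and negative on the other. The Poincar\'e--Miranda theorem now gives $\theta=\theta(L)$ such that
\begin{equation}\label{4.zero}
\tr\wedge^mM=0,\qquad m=1,\dots,\ell-1 .
\end{equation}

\emph{Step 4: the remaining coefficients.} By \eqref{4.lim} and \eqref{4.R}, we have $|\tr\wedge^\ell M|\ge C^{-1}E_\ell$ and $E_\ell\ge e^L$ for large $L$. Let $m>\ell$. All eigenvalues $\beta_a(V_i)$ are at least $-\lambda$, so
$$
\|\wedge^me^{-LB_{V_i}}\|\le e^{-L\Sigma_\ell(V_i)+\lambda L(m-\ell)} .
$$
For the factor with $V_*$ we use the trace norm:
$$
\tr\wedge^me^{-RLB_{V_*}}\le\tr\wedge^\ell e^{-RLB_{V_*}}\cdot\Big(\sum_{a>\ell}e^{-RL\beta_a(V_*)}\Big)^{m-\ell}.
$$
Together with \eqref{4.proj} and $\|\wedge^m\Gamma\|\le e^{m\lambda\tau_0}$, this gives
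$$
|\tr\wedge^mM|\le CE_\ell\,\delta_L^{\,m-\ell},\qquad \delta_L:=e^{q\lambda(\tau_0+L)}\sum_{a>\ell}e^{-RL\beta_a(V_*)},
$$
with $C$ independent of $m$, $\theta$ and large $L$. By \eqref{4.R}, $\delta_L\to0$. Thus, for large $L$ and $\theta=\theta(L)$,
$$
|\tr\wedge^\ell M|>1+\sum_{m\ge1,\ m\ne\ell}|\tr\wedge^mM| ,
$$
where we have used \eqref{4.zero}. The zeros of the entire function $\det(1-\mathsf zM)=\sum_{m\ge0}(-\mathsf z)^m\tr\wedge^mM$ are the inverses of the nonzero eigenvalues of $M$, with multiplicities \cite{Si}. By Rouch\'e's theorem, exactly $\ell$ of these zeros lie in the open unit disc. So $M$ has $\ell$ eigenvalues of modulus greater than one.

\emph{Step 5: smoothing.} Fix such an $L$, and let $T$ be the period. Extend each $V_i$ to a continuous positive definite function on $\R^p$ which equals the identity matrix outside a ball. Then mollify $\mathbf V$ in all variables. The resulting coefficients in \eqref{4.per} converge boundedly and almost everywhere, hence in $L^{N+2}(Q)$. By \eqref{1.heat}, the period maps converge in the operator norm of $L^\infty$. So, for a fine enough mollification, there are still at least $\ell$ eigenvalues of modulus greater than one.

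With this smooth $\mathbf V$ and $y=(y_0,y')\in\R\times\R^p$, put
$$
U(y):=\lambda^{-1}\mathbf V\big(\eb^{-1}\log y_0,\ y'/y_0\big)\ \text{ if }y_0>0,\qquad U(y):=\lambda^{-1}\mathrm{Id}\ \text{ if }y_0\le0 .
$$
Then $U$ is smooth outside the origin, $U(e^{\eb T}y)=U(y)$, and \eqref{3.fl} coincides with \eqref{4.per}. This proves (F3) and the theorem.
\end{proof}

\section{Optimality of the dimension estimates}\label{s5}

We now combine the previous results.

\begin{theorem}\label{Th.main}
Let $\Omega\subset\R^N$ be a smooth bounded domain.
\begin{enumerate}
\item For all $n\ge1$, $\lambda>\mu_1$ and every compact convex $\K\subset\R^n$ containing zero, problem \eqref{eq} has an exponential attractor $\M$ with
$$
\dim_f\A\le\dim_f\M\le n\,d(\Omega,\lambda)\le c_N\,n\,|\Omega|\,\lambda^{N/2}.
$$
\item There are $c$ and $\lambda_0$, depending only on $\Omega$, such that for all $\lambda\ge\lambda_0$ and $n\ge c+2$ there is a uniformly convex body $\K\subset\R^n$ of class $C^{1,1}$, with zero in its interior, for which
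$$
\dim_t\A\ge(n-c)\,d(\Omega,\lambda).
$$
If $\Omega$ is a ball, one can take $c=N+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is Theorem \ref{Th.up} together with \eqref{0.weyl}. For the second part, put $c:=p_0+2$ and apply Theorem \ref{Th.F} with $k:=n-p-2\ge n-c\ge2$. Theorem \ref{Th.cond} then gives $\dim_t\A\ge\ell+1\ge kd$.
\end{proof}

Since $\dim_t\le\dim_H\le\dim_f$, we obtain the following consequence.

\begin{coro}
Let $\dim$ be any of these three dimensions. For every smooth bounded domain $\Omega$ and every $\lambda\ge\lambda_0(\Omega)$,
$$
\sup_{n,\,\K}\frac{\dim\A}n=\lim_{n\to\infty}\ \sup_{\K\subset\R^n}\frac{\dim\A}n=d(\Omega,\lambda).
$$
In particular, for each such domain, $c_N$ is the smallest constant $C$ for which $\dim\A\le Cn|\Omega|\lambda^{N/2}$ holds for all $n$, $\K$ and $\lambda>\mu_1$.
\end{coro}

\begin{remark}
By \eqref{1.gr}, the difference of two equilibria satisfies $\|\Nx w\|^2\le\lambda\|w\|^2$. So the set of equilibria lies in a Lipschitz graph over the first $n\mathfrak m$ modes. The attractors of Theorem \ref{Th.main} have dimension greater than $n\mathfrak m$ for large $\lambda$ as soon as $(n-c)(1+2/N)^{N/2}>n$. This is the case for $n\ge8$ on an interval and for $n\ge9$ on a disc.
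\end{remark}

\begin{remark}
For estimates which are uniform in $\K$, such as Lemma \ref{Lem.cov}, the lower bound applies to smooth obstacles too. Let $\K$ be the body of Theorem \ref{Th.main}, and take smooth convex bodies with $\K\subset\K_j\subset(1+1/j)\K$. Solutions $u$ and $u_j$ with the same initial value in $\Phi$ satisfy $(h_u-h_{u_j},u-u_j)\ge-C/j$, by \eqref{1.h}. Hence $u_j(t)\to u(t)$ in $L^2$, uniformly with respect to the initial value. Suppose that the sets $S_j(t)\Phi_j$ can be covered by $Ce^{\beta\bar dt}$ balls of radius $Ce^{-\beta t}$, with $C$, $\beta>0$ and $\bar d$ independent of $j$ and $t$. Then $\A$ has fractal dimension at most $\bar d$ in $L^2$, and so $\bar d\ge(n-c)d$.
\end{remark}

\begin{remark}\label{Rem.open}
Two questions remain open. First, up to $c$ components are spent on the equilibrium and on the slow modes. We do not know whether $\sup_\K\dim\A\sim nd$ as $\lambda\to\infty$ for a fixed $n$, and our lower bound says nothing about the scalar equation. Second, the construction relies on the oscillation of the curvature of $\partial\K$ near a point. We do not know whether a single $C^\infty$ obstacle, or the simplex, can produce an attractor of dimension greater than $n\mathfrak m$.
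\end{remark}

\end{document}
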